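\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\relint}{\operatorname{relint}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title{Regularization of concave functions on polyhedral spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every concave or weakly concave function on a balanced
polyhedral space is a locally uniform limit of piecewise affine
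functions of the same kind, answering a question of Botero, Burgos Gil
and Sombra. The method also characterizes nef toroidal b-divisors in any
characteristic. On the other hand, we show that regularization with
prescribed growth fails, already on a Bergman fan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A concave function on $\R^n$ is the infimum of the affine functions above
it, and so it can be approximated by concave piecewise affine functions.
This fact connects convex analysis with the combinatorics of polyhedra.
For instance, it allows one to obtain Monge--Amp\`ere measures as limits
of intersection numbers. In this article we study to what extent it
remains true on polyhedral spaces, such as tropical varieties and the
cone complexes of toroidal embeddings.

Convex analysis on these spaces was initiated by Botero, Burgos Gil and
Sombra \cite{BBS}. They introduced two local notions of concavity, by
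imposing Jensen's inequality on two classes of convex combinations
(Definition \ref{def:concave}). For a piecewise affine function, being
\emph{concave} means that it cuts out an effective cycle on every
effective tropical cycle. Being \emph{weakly concave} means only that its
own divisor is effective. The functions attached to nef toroidal
divisors lie in general only in the second class, and the continuity
theorems of \cite{BBS} are proved for that class.

The problem left open in \cite[Remark 5.15]{BBS} is whether arbitrary
concave and weakly concave functions are limits of piecewise affine ones
of the same kind. It is basic for pluripotential theory on polyhedral
spaces, because the Monge--Amp\`ere measures of Botero and Burgos Gil
\cite{BB} and of Botero, Mazzon and Pille-Schneider \cite{BMP} are
defined only for such limits. The problem reappears in \cite{BMP} with a
growth condition, under the name of \emph{regularity property}. That
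property is established there in dimension one and in some other cases,
and the authors ask for smoothness conditions that would ensure it in
higher dimension.

The best result so far is due to Amini, Piquerez and Wu
\cite[Theorem A]{APW}. They regularize concave functions on compact
tropical varieties, relative to a K\"ahler form, and they identify
concave functions with those that are locally supported by affine
functions. This settles the concave half of the question of \cite{BBS} in
their setting, and it has been applied to Berkovich spaces in \cite{Wu}.
Weakly concave functions need not have supporting affine functions, and
we know of no approximation theorem for them. Growth conditions that are
not strictly concave are not covered by that theorem either.

Our first main result answers the question of \cite{BBS} for both
notions. On any balanced polyhedral space, every concave function is an
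increasing and locally uniform limit of concave piecewise affine
functions, and the same holds for weakly concave functions (Theorems
\ref{thm:concave} and \ref{thm:weak}). The space need not be finite,
rational or embedded. Theorem \ref{thm:weak} also gives weak concavity an
analytic meaning: a continuous function is weakly concave if and only if
it is superharmonic for every Euclidean structure. This is the analogue
of Lelong's description of plurisubharmonic functions. As a consequence,
the tropical intersection product extends continuously to all weakly
concave functions, although it is no longer positive (Theorem
\ref{thm:MA}).

These results come from one explicit operator. On each simplex of a
triangulation, we replace a function by the minimum of the linear forms
that lie strictly above it and have coefficients in a given lattice. In
view of Howald's formula \cite{How}, this \emph{rounding} is a
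combinatorial counterpart of Demailly's approximation by multiplier
ideals \cite{Dem}. We prove that each derivative of the rounded function
is bounded by an average of derivatives of the original function along
the same face, up to an error that depends only on the lattice (Theorem
\ref{thm:rounding}). Hence rounding almost preserves all the notions of
concavity at once.

This applies in particular to nefness, which was the motivation of
\cite{BBS}. We show that a continuous conical function on the cone
complex of a simple normal crossings divisor defines a nef toroidal
b-divisor exactly when it is concave on each cone and satisfies one
Jensen inequality for each algebraic curve. Its roundings then give nef
Cartier approximations with a uniform error (Theorem \ref{thm:nef}). In
characteristic zero, uniform approximations of this type are obtained
from vanishing theorems for multiplier ideals, as in \cite{BFJ,DF}. Our
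argument works in every characteristic.

Our second main result is that regularization with prescribed growth is
false. We construct a concave function on a product of tropical
hyperplanes which stays at bounded distance from a concave piecewise
linear function, and is not a uniform limit of concave piecewise affine
functions (Theorem \ref{thm:counter}). The obstruction is a tropical
curve of genus one whose holonomy is an irrational rotation. The growth
can be taken to be that of a nef and big toric divisor (Corollary
\ref{cor:counter}). Thus the convergence in Theorem \ref{thm:concave}
cannot be made uniform, the K\"ahler form in \cite[Theorem A]{APW} cannot
be replaced by an arbitrary semipositive one, and tropical smoothness
does not ensure the regularization sought in \cite{BMP}. The example has
large dimension, and we do not determine the least dimension in which
the phenomenon occurs.

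The plan of the article is the following. In Section \ref{sec:der} we
recall the notions of concavity and express them through directional
derivatives. In Section \ref{sec:rounding} we define the rounding and
estimate its derivatives.

In Section \ref{sec:approx} we prove the approximation theorems. We apply
them to intersection products in Section \ref{sec:MA}, and we treat
toroidal b-divisors in Section \ref{sec:nef}.

Finally, in Section \ref{sec:growth} we construct the counterexample.

\section{Derivatives of concave functions}
\label{sec:der}

In this section we fix notation and restate concavity in infinitesimal
terms. We follow \cite{BBS} for polyhedral spaces and \cite{Roc} for
classical convex analysis.

We denote by $X$ a quasi-embedded polyhedral space and by $U$ an open
subset of it. Thus $X$ is the support of a locally finite polyhedral
complex, considered up to subdivision. It comes with a map
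$\iota\colon X\to N$ to a Euclidean vector space that is affine and
injective on each polyhedron, and whose image lies in an affine
hyperplane not containing the origin.

For a facet $\tau$ of a polyhedron $\sigma$, let
$v_{\sigma\setminus\tau}\in N$ be the unit normal vector of $\tau$
pointing into $\sigma$. A \emph{Minkowski weight} of dimension $k$ on $U$
is a function $c$ on the $k$-dimensional polyhedra meeting $U$ such that
$\sum_{\sigma\succ\tau}c(\sigma)v_{\sigma\setminus\tau}=0$ for each
$(k-1)$-dimensional $\tau$ meeting $U$. A \emph{Minkowski cycle} is a
Minkowski weight up to subdivision. The product of $c$ with a function
$g$ that is affine on the polyhedra is the Minkowski weight
\[
(g\cdot c)(\tau)=-\sum_{\sigma\succ\tau}c(\sigma)\,
\frac{\partial g}{\partial v_{\sigma\setminus\tau}}.
\]
Iterated products are symmetric \cite[Proposition 3.15]{BBS}. Whenever we
speak of weak concavity, we assume that $X$ has pure dimension $n$ and
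that $U$ is \emph{balanced}, that is, equipped with an $n$-dimensional
Minkowski cycle $\beta$ whose weights $b(\sigma)$ are all strictly
positive.

\begin{defn}[{\cite[Definitions 5.1 and 5.5]{BBS}}]\label{def:concave}
A \emph{convex combination} in $U$ consists of a point $x$, finitely many
points $x_i$ and numbers $\nu_i\ge0$ with $\sum_i\nu_i=1$ and
$\iota(x)=\sum_i\nu_i\iota(x_i)$. It is \emph{polyhedral} if, for some
polyhedral complex on $X$, there are polyhedra
$\tau\prec\sigma_i\subset U$ with $x\in\tau$ and $x_i\in\sigma_i$. It is
\emph{balanced} if moreover the $\sigma_i$ are all the polyhedra having
$\tau$ as a facet and $\nu_i\,d(x_i,\tau)=c(\sigma_i)$. Here
$d(x_i,\tau)$ is the distance to the affine span of $\tau$, and $c$ is a
positive linear combination of products of concave piecewise affine
functions with $\beta$.

A function $f\colon U\to\R$ is \emph{concave} (respectively \emph{weakly
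concave}) if $f(x)\ge\sum_i\nu_if(x_i)$ for every polyhedral
(respectively balanced) convex combination.
\end{defn}

We will use the following results from \cite{BBS}.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}
\item Both notions are local. A piecewise affine function $g$ is concave
if and only if the product with $g$ preserves positive Minkowski cycles
on open subsets. It is weakly concave if and only if $g\cdot\beta$ is
positive \cite[Propositions 5.7 and 5.13]{BBS}.
\item A weakly concave function is continuous, and it is concave in the
usual sense on the polyhedra contained in $U$
\cite[Proposition 5.10 and Theorem 6.2]{BBS}.
\item For each compact subset $K\subset U$ there is $C>0$ such that every
weakly concave function $f$ on $U$ is Lipschitz on $K$ with constant at
most $C\|f\|_{C^0(U)}$ \cite[Theorem 6.18]{BBS}.
\end{enumerate}
\end{prop}

A function on $U$ is \emph{locally piecewise affine} if it is piecewise
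affine on every relatively compact open subset of $U$. For $U=X$, these
are the piecewise affine functions of \cite{BBS}.

We next introduce coordinates. Let $\Delta$ be a locally finite
simplicial complex with set of vertices $V$. We identify each simplex
with its set of vertices and, by barycentric coordinates, with a subset
of $\R^V$. Then $\sigma\in\Delta$ spans the coordinate subspace
$\R^\sigma$ and the cone $\widehat\sigma=\R_{\ge0}^\sigma$. Functions on
the support $|\Delta|$ are extended to these cones by homogeneity of
degree one. We write $|w|=\sum_v|w_v|$.

\begin{defn}
A function $f$ on $|\Delta|$ is \emph{facewise concave} if it is
continuous, and concave on each simplex. For $\tau\in\Delta$ set
\[
T_\tau=\bigcup_{\sigma\succ\tau}
\R^\tau\times\R_{\ge0}^{\sigma\setminus\tau},
\]
and denote by $w^\perp$ the part of $w\in T_\tau$ supported outside
$\tau$. For a facewise concave $f$, a point $x\in\relint(\widehat\tau)$
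and $w\in T_\tau$, put
\[
D_xf(w)=\lim_{t\to0^+}\frac{f(x+tw)-f(x)}{t}\in\R\cup\{+\infty\}.
\]
For a finite family $s=(w_i)_i$ in $T_\tau$, put
$D_xf(s)=\sum_iD_xf(w_i)$.
\end{defn}

The difference quotients increase to their limit. The function $D_xf$ is
positively homogeneous and concave on each of the cones that form
$T_\tau$. Since $f$ is superadditive on each $\widehat\sigma$, we also
have
\begin{equation}\label{eq:super}
D_xf(z)\ge f(z)\quad\text{for }z\in\widehat\sigma,\ \sigma\succ\tau.
\end{equation}

Now let $\Delta$ be a \emph{triangulation of $U$}. By this we mean that
$|\Delta|=U$ and that each simplex is contained affinely in a polyhedron
of a fixed complex on $X$. Triangulations exist, see
\cite[Chapter 2]{RS}. We extend $\iota$ linearly to the finitely
supported vectors of $\R^V$. This extension is injective on each
$\R^\sigma$.

\begin{defn}
A \emph{star} at $\tau\in\Delta$ is a finite family $s=(w_i)_i$ in
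$T_\tau$ such that the coordinates of each $w_i$ add up to zero and
$\sum_i\iota(w_i)=0$. We set $\|s\|=\sum_i|w_i^\perp|$.

If $U$ is balanced and $\dim(\tau)=n-1$, the \emph{balanced star}
$s_\tau$ consists of the vectors $w_\sigma\in\R^\sigma$ with
$\iota(w_\sigma)=b(\sigma)v_{\sigma\setminus\tau}$, for the $n$-simplices
$\sigma\succ\tau$.
\end{defn}

Since $\iota$ is injective on $\R^\tau$, the sum of the vectors of a star
depends linearly on $\sum_iw_i^\perp$. Hence there is $K_\tau>0$ such
that every star at $\tau$ satisfies
\begin{equation}\label{eq:K}
\Big|\sum_iw_i\Big|\le K_\tau\|s\|.
\end{equation}

\begin{prop}\label{prop:criterion}
Let $f$ be a facewise concave function on $U$.
\begin{enumerate}
\item The function $f$ is concave on an open subset $W\subset U$ if and
only if $D_xf(s)\le0$ for all $\tau\in\Delta$, all
$x\in W\cap\relint(\tau)$ and all stars $s$ at $\tau$.
\item If $f$ is weakly concave, then $D_xf(s_\tau)\le0$ for every
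$(n-1)$-simplex $\tau$ and every $x\in\relint(\tau)$. The converse holds
if $f$ is locally piecewise affine.
\end{enumerate}
\end{prop}

\begin{proof}
For a star $s$ and small $t>0$, the points $x+tw_i$ with equal weights
form a polyhedral convex combination centered at $x$. So concavity
implies $D_xf(s)\le0$.

Conversely, assume these inequalities and take a polyhedral convex
combination in $W$. On the segment from $x$ to $x_i$, the function $f$ is
continuous and piecewise concave. At each interior point the two opposite
velocity vectors form a star, and so $f$ is concave on the whole segment.
If $w_i$ is its velocity at $x$, then $(\nu_iw_i)_i$ is a star and
\[
\sum_i\nu_i(f(x_i)-f(x))\le\sum_iD_xf(\nu_iw_i)\le0.
\]

For (2), the points $x+tv_{\sigma\setminus\tau}$ with weights
proportional to $b(\sigma)$ form a balanced convex combination, which
gives the inequality. If $f$ is locally piecewise affine, subdivide
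$\Delta$ so that $f$ is affine on each cell. The weight of $f\cdot\beta$
on an $(n-1)$-cell contained in $\tau$ is $-D_xf(s_\tau)$, with $x$ in the
relative interior of that cell. On the other $(n-1)$-cells it is
nonnegative because $f$ is facewise concave. We conclude by Proposition
\ref{prop:known}(1).
\end{proof}

\begin{rem}\label{rem:support}
Suppose that $f$ is continuous and that each $x\in U$ admits an affine
function $a$ on $N$ with $f\le a\circ\iota$ near $x$ and equality at $x$.
A continuous function on an interval with this property is concave, so
$f$ is facewise concave. By Proposition \ref{prop:criterion}(1), $f$ is
concave. This is the condition used in \cite{APW}.
\end{rem}

\section{Rounding}
\label{sec:rounding}

In this section we construct the approximations. We denote by $\Delta$ a
locally finite simplicial complex and by $f$ a facewise concave function
on it. No quasi-embedding is involved.

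Fix positive numbers $\eps=(\eps_v)_{v\in V}$. For $\sigma\in\Delta$ set
\[
P_\sigma=\{p\in\R^\sigma\mid\langle p,z\rangle>f(z)\text{ for all }
z\in\sigma\},\qquad
Q_\sigma=P_\sigma\cap\prod_{v\in\sigma}\eps_v\Z.
\]
We write $p<q$ if $p_v<q_v$ for every coordinate $v$. Note that if
$\langle p,\cdot\rangle\ge f$ on $\sigma$ and $p<q$, then $q\in P_\sigma$.

\begin{defn}
The \emph{rounding} of $f$ is given, for $x\in\sigma$, by
\[
f_\eps(x)=\min_{q\in Q_\sigma}\langle q,x\rangle.
\]
\end{defn}

\begin{prop}\label{prop:rounding}
The rounding is a well-defined facewise concave function, and it is
piecewise affine on each simplex. For all $x\in|\Delta|$ it satisfies
\[
f(x)<f_\eps(x)\le f(x)+\langle\eps,x\rangle.
\]
\end{prop}

\begin{proof}
Being continuous and concave on $\sigma$, the function $f$ is the infimum
of the linear forms in $P_\sigma$. Rounding their coordinates upwards
shows that $Q_\sigma$ is nonempty and gives the upper bound. Each
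$q\in Q_\sigma$ satisfies $q_v>f(v)$. By Dickson's lemma, $Q_\sigma$ has
finitely many minimal elements for the coordinatewise order, and these
compute the minimum.

It remains to check that the definitions on $\sigma$ and on a face $\tau$
agree. This holds if the restriction $Q_\sigma\to Q_\tau$ is surjective.
Let $q\in Q_\tau$. By continuity, its extension by zero is larger than
$f$ on an open neighborhood of $\tau$ in $\sigma$. Outside this
neighborhood, $\sum_{v\notin\tau}z_v$ has a positive lower bound. Hence
any extension of $q$ by large enough multiples of the $\eps_v$ lies in
$Q_\sigma$.
\end{proof}

The next estimate is the main tool of the article. The points and the
weights in it do not depend on the direction $w$, so that it can be
summed over any family of directions.

\begin{thm}\label{thm:rounding}
Let $\tau\in\Delta$, let $x\in\relint(\tau)$ and let
$E\subset\relint(\tau)$ be a subset of full measure. There are finitely
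many points $y_j\in E$, weights $\lambda_j>0$ with $\sum_j\lambda_j=1$,
and a vector $e\in\R^V$ with $0\le e_v\le\eps_v$ for all $v$, such that
\[
D_xf_\eps(w)\le\sum_j\lambda_jD_{y_j}f(w)+\langle e,w\rangle
\quad\text{for all }w\in T_\tau.
\]
\end{thm}

\begin{proof}
By \cite[Theorem 25.5]{Roc} we can assume that $f|_{\widehat\tau}$ is
differentiable at each $y\in E$. Its gradient $p_y\in\R^\tau$ satisfies
$\langle p_y,\cdot\rangle\ge f$ on $\tau$, with equality at $y$. We first
check that
\begin{equation}\label{eq:inf}
f(z)=\inf_{y\in E}\langle p_y,z\rangle\quad\text{for all }z\in\tau.
\end{equation}
The right hand side is a finite concave function $F\ge f$. It agrees with
$f$ on $E$, hence on $\relint(\tau)$. For $z\in\tau$,
$z_0\in\relint(\tau)$ and $0<t<1$ we get
$f((1-t)z+tz_0)\ge(1-t)F(z)+tF(z_0)$. Letting $t\to0$ gives
$f(z)\ge F(z)$.

Choose $q\in Q_\tau$ with $f_\eps(x)=\langle q,x\rangle$. We claim that
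there is a convex combination $p=\sum_j\lambda_jp_{y_j}$ with $p<q$.
Otherwise a hyperplane separates the convex hull of the $p_y$ from the
open convex set $\{p\mid p<q\}$. Its normal vector can be scaled to a
point $z\in\tau$, and then
$\langle p_y,z\rangle\ge\langle q,z\rangle>f(z)$ for all $y\in E$. This
contradicts \eqref{eq:inf}.

If $p_v<q_v-\eps_v$ for some $v\in\tau$, then lowering the $v$-th
coordinate of $q$ by $\eps_v$ gives a vector that is still larger than
$p$, and so lies in $Q_\tau$. As $x_v>0$, this contradicts the choice of
$q$. Therefore we can set $e_v=q_v-p_v\in(0,\eps_v]$ for $v\in\tau$. For
$v\notin\tau$ we set $e_v=\eps_v$.

Now let $w\in T_\tau$, and let $\sigma$ be the simplex formed by $\tau$
and the support of $w$. Then $w$ is an interior point of the cone
$\R^\tau\times\R_{\ge0}^{\sigma\setminus\tau}$. We can assume that
$D_{y_j}f(w)$ is finite for all $j$. By
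\cite[Theorems 7.2 and 23.4]{Roc}, there is $r_j\in\R^\sigma$ with
$\langle r_j,\cdot\rangle\ge D_{y_j}f$ on this cone and equality at $w$.
On the subspace $\R^\tau$ we have $D_{y_j}f=\langle p_{y_j},\cdot\rangle$,
and so $r_j$ restricts to $p_{y_j}$. By \eqref{eq:super},
$\langle r_j,\cdot\rangle\ge f$ on $\sigma$.

Thus $r=\sum_j\lambda_jr_j$ extends $p$ and lies above $f$ on $\sigma$.
Extend $q$ to $\widetilde q\in\R^\sigma$ by taking, for
$v\in\sigma\setminus\tau$, the multiple of $\eps_v$ in
$(r_v,r_v+\eps_v]$. Then $r<\widetilde q$, and so
$\widetilde q\in Q_\sigma$. Hence
$f_\eps\le\langle\widetilde q,\cdot\rangle$ on $\widehat\sigma$, with
equality at $x$. Since $w_v\ge0$ for $v\notin\tau$, we obtain
\[
D_xf_\eps(w)\le\langle\widetilde q,w\rangle
\le\langle r,w\rangle+\langle e,w\rangle
=\sum_j\lambda_jD_{y_j}f(w)+\langle e,w\rangle.\qedhere
\]
\end{proof}

\section{Approximation by piecewise affine functions}
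\label{sec:approx}

In this section we prove the approximation theorems. We fix a
triangulation $\Delta$ of $U$. A function on $U$ is called \emph{smooth}
if it is locally the pullback by $\iota$ of a smooth function on $N$.

We first construct a function that absorbs the error term in Theorem
\ref{thm:rounding}.

\begin{lem}\label{lem:rho}
There are a facewise concave function $\rho\le-1$ on $U$ and constants
$c_\tau>0$, $\tau\in\Delta$, such that $D_x\rho(s)\le-c_\tau\|s\|$ for all
$x\in\relint(\tau)$ and all stars $s$ at $\tau$.
\end{lem}

\begin{proof}
Let $W$ be a compact neighborhood of a point $x$, contained in the union
of the simplices through $x$. Then $\iota(x)\notin\iota(\partial W)$. So
the pullback to $W$ of a bump function with small support around
$\iota(x)$ extends by zero to a smooth function on $U$. Adding such
functions, we find for each $\tau$ a smooth compactly supported function
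$\chi_\tau$ that is strictly positive on $\tau$, and is locally the
pullback of a nonnegative smooth function. We can arrange that the
supports form a locally finite family.

Set $d_\tau=\dist(\iota(\cdot),\iota(\tau))$. The product of a
nonnegative smooth function and a convex function on $N$ has second
differences bounded below, locally, by a multiple of the square of the
step. By compactness, there is then $C_\tau>0$ such that
\[
\rho_\tau=-\chi_\tau d_\tau-C_\tau\|\iota\|^2
\]
is locally the pullback of a concave function on an open subset of $N$.
It is nonpositive, and concave by Remark \ref{rem:support}.

Let $L_\tau\subset N$ be the linear subspace parallel to $\iota(\tau)$.
For $x\in\relint(\tau)$ and a star $s$ at $\tau$, the quadratic term
contributes zero and so
\[
D_x\rho_\tau(s)=-\chi_\tau(x)\sum_i\dist(\iota(w_i),L_\tau)
\le-c'_\tau\|s\|
\]
for some $c'_\tau>0$, because $\iota$ is injective on $\R^\sigma$ for each
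$\sigma\succ\tau$. Choose $a_\tau>0$ with $\sum_\tau a_\tau C_\tau<\infty$
and set $\rho=-1+\sum_\tau a_\tau\rho_\tau$. Locally, all but finitely
many terms of this sum are multiples of $\|\iota\|^2$. Hence $\rho$ has
the stated properties, with $c_\tau=a_\tau c'_\tau$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $f$ be a facewise concave function and, for each $\tau\in\Delta$, let
$S_\tau$ be a set of stars at $\tau$. Suppose that almost every
$y\in\relint(\tau)$ satisfies $D_yf(s)\le0$ for all $s\in S_\tau$. Then
$f$ is the locally uniform limit of an increasing sequence of facewise
concave and locally piecewise affine functions $g_k$ such that
$D_xg_k(s)\le0$ for all $\tau$, all $x\in\relint(\tau)$ and all
$s\in S_\tau$.
\end{prop}

\begin{proof}
Set $\delta=2^{-k}$ and $h=f+\delta\rho$. Since $\Delta$ is locally
finite, we can choose $0<\eps_v\le\delta/2$ so that
$\eps_v\le\delta c_\tau/K_\tau$ whenever $\tau\cup\{v\}$ is a simplex. Put
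$g_k=h_\eps$. For $x\in\relint(\tau)$ and $s=(w_i)_i\in S_\tau$, Theorem
\ref{thm:rounding}, Lemma \ref{lem:rho} and \eqref{eq:K} give
\[
D_xg_k(s)\le\sum_j\lambda_jD_{y_j}h(s)+\Big\langle e,\sum_iw_i\Big\rangle
\le-\delta c_\tau\|s\|+\frac{\delta c_\tau}{K_\tau}K_\tau\|s\|=0.
\]
By Proposition \ref{prop:rounding} and the bound $\rho\le-1$,
\[
f+2^{-k}\rho<g_k\le f+2^{-k-1}\rho.
\]
Hence the sequence increases to $f$, uniformly on compact subsets.
\end{proof}

Taking for $S_\tau$ the set of all stars and applying Proposition
\ref{prop:criterion}(1), we obtain the first approximation theorem.

\begin{thm}\label{thm:concave}
Every continuous concave function on $U$ is the locally uniform limit of
an increasing sequence of concave locally piecewise affine functions.
\end{thm}

Continuity is automatic when $U$ is balanced, by Proposition
\ref{prop:known}(2). If $X$ is a rational polyhedral subset of a vector
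space, we can take $\Delta$ and $\eps$ rational, and then the
approximations have rational coefficients.

We now turn to weakly concave functions. A continuous function $f$ on the
balanced open subset $U$ is \emph{superharmonic} if
\begin{equation}\label{eq:sh}
\sum_{\dim(\sigma)=n}b(\sigma)\int_\sigma f\,\nabla^2\chi\le0
\end{equation}
for every smooth compactly supported $\chi\ge0$, where $\nabla^2$ is the
Laplacian of $\sigma$. This depends on the Euclidean metric of $N$. When
that metric is changed, we multiply each $b(\sigma)$ by the ratio of the
new and the old volume forms of $\sigma$. This gives again a balancing
condition, with the same weakly concave piecewise affine functions
\cite[Propositions 3.32 and 4.7]{BBS}.

\begin{thm}\label{thm:weak}
For a function $f$ on a balanced open subset $U$, the following
conditions are equivalent:
\begin{enumerate}
\item $f$ is weakly concave,
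\item $f$ is facewise concave and, for each $(n-1)$-simplex $\tau$, we
have $D_yf(s_\tau)\le0$ for almost every $y\in\relint(\tau)$,
\item $f$ is the locally uniform limit of an increasing sequence of
weakly concave locally piecewise affine functions,
\item $f$ is continuous, and superharmonic for every Euclidean metric on
$N$.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions \ref{prop:known}(2) and \ref{prop:criterion}(2) show that (1)
implies (2). To see that (2) implies (3), apply Proposition
\ref{prop:approx} with $S_\tau=\{s_\tau\}$ if $\dim(\tau)=n-1$ and
$S_\tau=\emptyset$ otherwise, and then Proposition
\ref{prop:criterion}(2). Jensen's inequality passes to the limit, so (3)
implies (1).

We next show that (3) implies (4). Let $g$ be locally piecewise affine,
and apply Green's formula on the cells of a subdivision where $g$ is
affine. The boundary terms containing a normal derivative of $\chi$
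cancel by the balancing condition, and we get
\[
\sum_\sigma b(\sigma)\int_\sigma g\,\nabla^2\chi
=-\sum_\tau(g\cdot b)(\tau)\int_\tau\chi.
\]
If $g$ is weakly concave, this is nonpositive for every Euclidean metric.
The inequality \eqref{eq:sh} is preserved by locally uniform limits.

Finally, assume (4). In the interior of an $n$-simplex, the
distributional Hessian of $f$ has nonpositive trace against every
positive definite matrix. Hence $f$ is concave there and, by continuity,
it is facewise concave.

Let $\tau$ be an $(n-1)$-simplex and $\chi_1\ge0$ a smooth function with
compact support in $\relint(\tau)$. Let $\theta$ be a smooth
nonincreasing function on $\R_{\ge0}$ that equals $1$ near $0$ and
vanishes on $[1,\infty)$. For small $\eta>0$, the formula
\[
\chi(y+tv_{\sigma\setminus\tau})=\chi_1(y)\,\theta(t/\eta)
\]
defines a smooth compactly supported function on $U$. The derivatives
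along $\tau$ contribute $O(\eta)$ to \eqref{eq:sh}. Integrating by parts
in the normal direction, we obtain
\[
\sum_{\sigma\succ\tau}b(\sigma)\int_\tau\chi_1(y)\int_0^1
\frac{\partial f}{\partial v_{\sigma\setminus\tau}}
(y+\eta tv_{\sigma\setminus\tau})\,(-\theta'(t))\,dt\,dy\le O(\eta).
\]
The function $-\theta'$ is a probability density, and the normal
derivatives increase as $\eta$ decreases to $0$. Monotone convergence
gives $\int_\tau\chi_1(y)D_yf(s_\tau)\,dy\le0$. Since $\chi_1$ is
arbitrary, (2) follows.
\end{proof}

In \cite[Remark 5.15]{BBS}, a compactly supported signed Radon measure is
called \emph{convex} (respectively \emph{strongly convex}) if it is
nonnegative on the concave (respectively weakly concave) piecewise affine
functions. A function is called \emph{$*$-concave} (respectively
\emph{weakly $*$-concave}) if all these measures are nonnegative on it.
The next corollary answers the questions raised there.

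\begin{cor}\label{cor:bipolar}
A function on a balanced polyhedral space is $*$-concave if and only if
it is concave, and it is weakly $*$-concave if and only if it is weakly
concave. In particular, both $*$-notions are local and stable under
taking the minimum of two functions.
\end{cor}

\begin{proof}
A polyhedral (respectively balanced) convex combination gives the convex
(respectively strongly convex) measure
$\delta_x-\sum_i\nu_i\delta_{x_i}$. This proves one implication. The other
follows from Theorems \ref{thm:concave} and \ref{thm:weak}, since the
measures have compact support.
\end{proof}

\begin{rem}
The corollary holds on a balanced open subset $U$, with the same proof,
if the measures are tested on locally piecewise affine functions. One
cannot insist that the complexes be locally finite on all of $X$. For
example, let $U$ be the complement of a circle in $X=\R^2$. A concave
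piecewise affine function on $U$ that is defined on a complex on $X$
extends to a concave function on $\R^2$, because every edge meets $U$.
The characteristic function of the outer component is concave on $U$, and
it is not a limit of such functions.
\end{rem}

\section{Intersection products}
\label{sec:MA}

In this section $U$ is balanced. For locally piecewise affine functions
$g_1,\dots,g_n$, we view the zero-dimensional cycle
$g_1\cdots g_n\cdot\beta$ as a discrete signed measure. It can have
negative masses even when all the $g_i$ are weakly concave
\cite[Example 4.19]{BBS}. The next lemma reduces its study to the concave
case, where the method of Bedford and Taylor \cite{BT} applies, as in
\cite{BB,BMP,APW}.

\begin{lem}\label{lem:dc}
Let $\Delta$ be a triangulation of $U$ and $W$ a relatively compact open
subset of $U$. There is a concave piecewise affine function $r$ with the
following property. If $g$ is facewise concave, and $M$-Lipschitz on
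$\widehat\sigma$ for each simplex $\sigma$ meeting $W$, then $g+Mr$ is
concave on $W$.
\end{lem}

\begin{proof}
Let $x\in W\cap\relint(\tau)$ and let $p$ be a supergradient of
$g|_{\widehat\tau}$ at $x$. Then $|p_v|\le M$ and
$D_xg(w)\le\langle p,w\rangle+M|w^\perp|$. By \eqref{eq:K}, every star $s$
at $\tau$ satisfies $D_xg(s)\le M(K_\tau+1)\|s\|$.

Set $r=-C\sum_\tau\dist(\iota(\cdot),\iota(\tau))$, where the sum is over
the finitely many simplices meeting $W$ and the distance is taken for a
polyhedral norm. This function is concave and piecewise affine. As in
Lemma \ref{lem:rho}, for large $C$ we have
$D_xr(s)\le-(K_\tau+1)\|s\|$. We conclude by Proposition
\ref{prop:criterion}(1).
\end{proof}

\begin{thm}\label{thm:MA}
The intersection product extends uniquely to a map
\[
(f_1,\dots,f_n)\longmapsto f_1\cdots f_n\cdot\beta
\]
from $n$-tuples of weakly concave functions to signed Radon measures on
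$U$ that takes locally uniform convergence to weak convergence. This map
is symmetric and additive in each argument, and its value is positive
when $f_1,\dots,f_{n-1}$ are concave. For each compact subset
$K\subset U$ there are a compact subset $K'\subset U$ and $C>0$ such that
\begin{equation}\label{eq:CLN}
|f_1\cdots f_n\cdot\beta|(K)\le C\prod_{i=1}^n\|f_i\|_{C^0(K')}.
\end{equation}
\end{thm}

\begin{proof}
Let $W$ be a relatively compact open neighborhood of $K$. Let $\chi$ be a
piecewise affine function with compact support in $W$. By Lemma
\ref{lem:dc}, applied to a triangulation on whose simplices $\chi$ is
affine, we can write $\chi=\chi_1-\chi_2$ with $\chi_1,\chi_2$ concave and
piecewise affine on $W$. For a one-dimensional Minkowski cycle $\Gamma$
and a piecewise affine function $g$ we have
\begin{equation}\label{eq:parts}
\int\chi\,d(g\cdot\Gamma)=\int g\,d(\chi\cdot\Gamma),
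\end{equation}
since both sides are the weighted integral over $\Gamma$ of the product
of the slopes of $\chi$ and $g$.

Suppose first that $g_1,\dots,g_n$ are concave and piecewise affine on
$W$. Taking $\chi\ge0$ equal to $1$ on $K$, we get from \eqref{eq:parts}
that
\[
(g_1\cdots g_n\cdot\beta)(K)\le\|g_1\|_{C^0(W)}\,
((\chi_1+\chi_2)\cdot g_2\cdots g_n\cdot\beta)(\supp(\chi)).
\]
We repeat this with $g_2$ and $\supp(\chi)$ in place of $g_1$ and $K$, and
so on. After $n$ steps, the mass is bounded by a constant times
$\prod_i\|g_i\|_{C^0(W)}$.

If the $g_i$ are weakly concave and locally piecewise affine, write
$g_i=(g_i+M_ir)-M_ir$ as in Lemma \ref{lem:dc}. By Proposition
\ref{prop:known}(3), we can take $M_i\le C\|g_i\|_{C^0(K')}$ for a fixed
compact subset $K'\supset W$. Multilinearity then gives \eqref{eq:CLN} in
this case.

For two such tuples and any $\chi$ as above, \eqref{eq:parts} gives
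\begin{multline*}
\int\chi\,d(g_1\cdots g_n\cdot\beta-g'_1\cdots g'_n\cdot\beta)\\
=\sum_{i=1}^n\int(g_i-g'_i)\,
d(\chi\cdot g'_1\cdots g'_{i-1}\cdot g_{i+1}\cdots g_n\cdot\beta).
\end{multline*}
For locally bounded families, the preceding estimates bound this by a
constant times $\max_i\|g_i-g'_i\|_{C^0(W)}$. The functions $\chi$ are
dense among the continuous functions with compact support in $W$. By
Theorem \ref{thm:weak}, the product therefore has a unique continuous
extension. Its properties follow by passing to the limit. For the
positivity, we approximate $f_1,\dots,f_{n-1}$ as in Theorem
\ref{thm:concave}.
\end{proof}

\section{Nef toroidal b-divisors}
\label{sec:nef}

In this section we identify the notion of concavity that corresponds to
nefness. We denote by $Y$ a smooth projective variety over an
algebraically closed field of any characteristic, and by
$B=\sum_{v\in V}B_v$ a simple normal crossings divisor whose components
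have connected intersections. Let $\Delta$ be its dual complex and
$\Sigma$ the fan formed by the cones $\widehat\sigma$. The empty simplex
corresponds to the cone $\{0\}$, and for it we have $D_0f=f$.

A smooth subdivision $\Sigma'$ of $\Sigma$ determines a toroidal
modification $\pi\colon Y'\to Y$ \cite[Chapter II]{KKMS}. Its boundary
components $E$ correspond to the primitive generators $u_E$ of the rays
of $\Sigma'$, and $\pi^*B_v=\sum_E(u_E)_vE$. A function $g$ that is linear
with rational coefficients on the cones of $\Sigma'$ defines the
$\Q$-divisor $B_g=-\sum_Eg(u_E)E$.

\begin{defn}
Let $L\in N^1(Y)_\R$. For $g$ as above, $(L,g)$ is a \emph{nef Cartier
pair} if $\pi^*L+B_g$ is nef. For a continuous conical function $f$ on
$|\Sigma|$, the pair $(L,f)$ is \emph{nef} if there are nef Cartier pairs
$(L_k,g_k)$ such that $L_k\to L$ and $g_k\to f$ at the rational points.
\end{defn}

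In other words, the toroidal b-divisor given by $(L,f)$ is a limit of nef
toroidal Cartier b-divisors.

By a \emph{curve} in $Y$ we mean a morphism $c\colon C\to Y$ from a
connected smooth projective curve. We attach to it the simplex
$\tau=\{v\mid c(C)\subset B_v\}$ and the vectors
\[
m=(B_v\cdot C)_{v\in\tau},\qquad
n_P=(\ord_P(c^*B_v))_{v\notin\tau}\quad(P\in C).
\]
Let $s_c$ be the finite family in $T_\tau$ formed by $m$ and the nonzero
$n_P$. Its sum is $(B_v\cdot C)_{v\in V}$. We consider the inequality
\begin{equation}\label{eq:curve}
D_xf(s_c)\le L\cdot C,\qquad x\in\relint(\widehat\tau).
\end{equation}
For piecewise smooth functions, related conditions on gradients along
strata appear in the work of Li \cite{Li}.

\begin{lem}\label{lem:curve}
If $(L,g)$ is a nef Cartier pair, then $g$ is facewise concave and, for
each curve, it satisfies \eqref{eq:curve} on a dense subset of
$\widehat\tau$. Conversely, if $g$ is rational, piecewise linear and
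facewise concave, and satisfies \eqref{eq:curve} for all $c$ and $x$, then
$(L,g)$ is a nef Cartier pair.
\end{lem}

\begin{proof}
Nefness on the curves contracted by $\pi$ implies that $g$ is concave on
the cones of $\Sigma$, as in the toric case. So we can assume that $g$ is
facewise concave.

Let $c'$ be a curve in $Y'$ and $c=\pi\circ c'$. Let $\kappa\in\Sigma'$ be
spanned by the $u_E$ with $c'(C)\subset E$. Its relative interior lies in
that of $\widehat\tau$. Choose $\kappa'\in\Sigma'$ with
$\kappa\prec\kappa'\subset\widehat\tau$ and
$\dim(\kappa')=\dim(\widehat\tau)$, and let $q\in\Q^\tau$ be the linear
form that agrees with $g$ on $\kappa'$. Then
$B_g=B_{g-q}-\pi^*\sum_vq_vB_v$, and the support of $B_{g-q}$ does not
contain $c'(C)$. Set
\[
u_P=\sum_{E\not\supset c'(C)}\ord_P(c'^*E)\,u_E.
\]
The components through $c'(P)$ span a cone of $\Sigma'$, and so
\[
(\pi^*L+B_g)\cdot C=L\cdot C-\langle q,m\rangle-\sum_P(g-q)(u_P).
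\]

Let $x\in\relint(\kappa')$. We have $u_P-n_P\in\R^\tau$. The function
$D_x(g-q)$ is invariant under translation by $\R^\tau$, because $g-q$
vanishes on $\kappa'$ and is linear on the cones containing it. With
\eqref{eq:super}, this gives
\[
D_xg(s_c)=\langle q,m\rangle+\sum_PD_x(g-q)(u_P)
\ge\langle q,m\rangle+\sum_P(g-q)(u_P).
\]
Equality holds if $\kappa=\kappa'$, since then $x$ and $u_P$ lie in a
common cone of $\Sigma'$. Hence
\[
(\pi^*L+B_g)\cdot C\ge L\cdot C-D_xg(s_c),
\]
with equality if $\kappa=\kappa'$. The inequality proves the second
statement.

For the first one, take any curve $c$ in $Y$ and any cone
$\kappa'\in\Sigma'$ of maximal dimension in $\widehat\tau$. The open
stratum of $\kappa'$ maps isomorphically onto that of $\tau$. So $c$ lifts
to a curve with $\kappa=\kappa'$, and the equality gives \eqref{eq:curve}
on $\relint(\kappa')$.
\end{proof}

\begin{thm}\label{thm:nef}
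Let $A$ be a divisor on $Y$ such that $A+\sum_v\pm B_v$ is nef for all
choices of signs. Let $L\in N^1(Y)_\R$ and let $f$ be a continuous
conical function on $|\Sigma|$. The following conditions are equivalent:
\begin{enumerate}
\item the pair $(L,f)$ is nef,
\item $f$ is facewise concave and satisfies \eqref{eq:curve} for every
curve and every $x$,
\item $f$ is facewise concave and $(L+A/k,f_{1/k})$ is a nef Cartier pair
for every $k\ge1$, where $f_{1/k}$ is the rounding with $\eps_v=1/k$ for
all $v$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), with approximations $(L_k,g_k)$. By Lemma \ref{lem:curve} and
continuity, $f$ is facewise concave. Fix a curve. By the same lemma and
the concavity and continuity of $g_k$,
\[
\sum_{w\in s_c}\big(g_k(x+tw)-g_k(x)\big)\le t\,L_k\cdot C
\]
whenever $t>0$ and $x,x+tm\in\relint(\widehat\tau)$. For rational $x$ and
$t$ we can pass to the limit in $k$. By continuity, the resulting
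inequality for $(L,f)$ holds for all such $x$ and $t$. Dividing by $t$ and
letting $t\to0$, we get (2).

Assume (2). For each curve, Theorem \ref{thm:rounding} (or Proposition
\ref{prop:rounding}, if $\tau$ is empty) gives
\[
D_xf_{1/k}(s_c)\le L\cdot C+\frac1k\sum_v|B_v\cdot C|
\le\Big(L+\frac Ak\Big)\cdot C.
\]
Lemma \ref{lem:curve} then yields (3). Finally, (3) implies (1) because
$0\le f_{1/k}(x)-f(x)\le|x|/k$.
\end{proof}

\section{Growth conditions}
\label{sec:growth}

In this section we show that the approximations cannot in general keep
the growth of the function. To match \cite{BMP,APW}, we work with
\emph{convex} functions, that is, with the negatives of concave ones. We
view polyhedral subsets of $\R^r$ as polyhedral spaces through the
embedding $x\mapsto(x,1)$.

The \emph{tropical hyperplane} $H_r\subset\R^r$ is the set where
$\max(0,y_1,\dots,y_r)$ is attained at least twice. A product of tropical
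hyperplanes is the support of a Bergman fan, and in particular it is
balanced and tropically smooth.

\begin{thm}\label{thm:counter}
There are a product $X$ of tropical hyperplanes, a lattice polytope with
support function $\gamma$, and a convex function $\varphi$ on $X$ with
$\gamma\le\varphi\le\gamma+1$, such that $\varphi$ is not a pointwise
limit of convex locally piecewise affine functions $g$ on $X$ with
$g-\gamma$ bounded above.
\end{thm}

We begin with the configuration that causes the obstruction. The tropical
line $H_2$ has three rays, whose primitive generators $e_+,e_-,e_0$ add
up to zero. Set $Z=H_2^4\subset\R^8$, with factors indexed by $j=0,1,2,3$.

For $i\in\Z/8$ we define a maximal cone $O_i$ of $Z$, with coordinates
$(y_0,\dots,y_3)\in\R_{\ge0}^4$, as follows. For $0\le k\le3$, the $j$-th
component of the point is $y_ke_+$ if $i+j\equiv k\pmod 8$, and it is
$y_ke_-$ if $i+j\equiv k+4\pmod 8$. The cones $O_i$ and $O_{i+1}$ share a
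facet $\tau_i$. Its points have coordinates $(y_0,y_1,y_2,0)$ in $O_i$ and
$(0,y_0,y_1,y_2)$ in $O_{i+1}$. Let $O'_i$ be the third maximal cone
containing $\tau_i$, with coordinates $(y_0,y_1,y_2,t)$, where $t$ is the
coefficient of $e_0$. The sixteen cones $O_i$, $O'_i$ are distinct. Their
relative interiors, together with those of the $\tau_i$, form an open
subset $W$ of $Z$.

Consider the direction $w_i=(2,1,-1,-2)$ in $O_i$ and the direction
$w'_i=(1,2,1,2)$ in $O'_i$. As vectors of $\R^8$, they satisfy
\begin{equation}\label{eq:balance}
-w_i+w_{i+1}+w'_i=0.
\end{equation}
Indeed, the component transverse to $\tau_i$ is $2(e_++e_-+e_0)$, and the
component along $\tau_i$ is $(-2,-1,1)+(1,-1,-2)+(1,2,1)$. So the segments
from $(0,2,3,2)$ to $(2,3,2,0)$ in the cones $O_i$ form an octagon, which
rays in the directions $w'_i$ complete to a tropical curve.

Let $\ell$ be the linear form on $\R^8$ with values $1,1,-2$ on
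$e_+,e_-,e_0$ in each factor. Let $\lambda$ be a root of
$2\lambda^2+3\lambda+2$. It has modulus one, and it is not a root of
unity because it is not an algebraic integer. Set
\[
\zeta_i=y_0+\lambda y_1+\lambda^2y_2+\lambda^3y_3\ \text{ on }O_i,\qquad
\zeta'_i=y_0+\lambda y_1+\lambda^2y_2-\frac\lambda4t\ \text{ on }O'_i.
\]
Since $2+\lambda-\lambda^2-2\lambda^3=(1-\lambda)(2+3\lambda+2\lambda^2)$
and $(1+\lambda)^2=\lambda/2$, we have
\[
\ell(w_i)=\ell(w'_i)=\zeta_i(w_i)=\zeta'_i(w'_i)=0.
\]
On $\tau_i$ we have $\zeta_i=\lambda^{-1}\zeta_{i+1}=\zeta'_i$. These
three functions are restrictions of a single complex valued linear form
on $\R^8$, because $\lambda^3+\lambda^{-1}-\lambda/4=0$. Hence their
moduli define a function $|\zeta|$ on $W$ that is locally the restriction
of a convex function on $\R^8$.

For $\delta>0$, let $S_\delta$ be the union of the subsets
$\{|\zeta_i|\le\delta\ell\}\subset O_i$ and
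$\{|\zeta'_i|\le\delta\ell\}\subset O'_i$. As $\delta$ decreases to $0$,
these subsets decrease to the cone spanned by $(0,2,3,2)$ and $(2,3,2,0)$,
and to the cone spanned by $(2,3,2,0)$ and $w'_i$, respectively. Both
cones lie in $W\cup\{0\}$. By compactness of the unit sphere, we can fix
$0<\delta\le1/2$ such that $S_{2\delta}\subset W\cup\{0\}$.

The pair $(\ell,\zeta_i)$ gives linear coordinates on $\tau_i$. Hence
\[
\mathbb{D}_i=\{x\in\tau_i\mid\ell(x)=1,\ |\zeta_i(x)|\le\delta\}
\]
is a closed disc in $\relint(\tau_i)$, parametrized by $\zeta_i$.

\begin{lem}\label{lem:rigid}
Let $u$ be a continuous function on $S_\delta$ that is bounded above and
convex along segments. Suppose that, for each $i$, each
$x\in\mathbb{D}_i$ and all small $t>0$,
\begin{equation}\label{eq:tripod}
3u(x)\le u(x-tw_i)+u(x+tw_{i+1})+u(x+tw'_i).
\end{equation}
Then $u|_{\mathbb{D}_0}$ is a function of $|\zeta_0|$. If it is piecewise
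affine, it is constant.
\end{lem}

\begin{proof}
Starting from $x\in\mathbb{D}_i$, move in $O_{i+1}$ with velocity
$w_{i+1}$. The functions $\ell$ and $\zeta_{i+1}$ are constant along the
motion, which therefore stays in $S_\delta\setminus\{0\}\subset W$. So it
reaches the boundary of $O_{i+1}$ at a point $x'\in\mathbb{D}_{i+1}$, with
$\zeta_{i+1}(x')=\lambda\zeta_i(x)$. The map $x\mapsto x'$ is bijective,
and the travel time has a positive lower bound by compactness. Iterating
in both directions, we obtain a broken line $\R\to S_\delta$ through each
point of $\mathbb{D}_0$.

Let $x\in\mathbb{D}_i$ be a vertex of this broken line. The ray
$x+\R_{\ge0}w'_i$ lies in $S_\delta$. On it $u$ is convex and bounded
above, hence nonincreasing. So \eqref{eq:tripod} gives
$2u(x)\le u(x-tw_i)+u(x+tw_{i+1})$. Thus the pullback of $u$ to $\R$ is
convex and bounded above, and so it is constant.

After eight steps the broken line returns to $\mathbb{D}_0$, with
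$\zeta_0$ multiplied by $\lambda^8$. The powers of $\lambda^8$ are dense
in the unit circle, which proves the first statement. A radial function
that is affine on a nonempty open subset of the disc has zero gradient
there, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The forms $(\ell,\zeta_i)$ and $(\ell,\zeta'_i)$ are rational for the
rational structure $\Q\times\Q(\lambda)$ of $\R\times\mathbb{C}$. Choose a
rational polyhedral cone in $\R\times\mathbb{C}$ lying between
$\{|\zeta|\le\delta\ell\}$ and $\{|\zeta|\le2\delta\ell\}$. Its preimages
in the sixteen maximal cones are rational polyhedral cones, whose union
$F$ satisfies $S_\delta\subset F\subset S_{2\delta}$.

We realize $F$ as a linear section by repeating monomials, a device used
for tropical prevarieties in \cite{GP}. By the distributive law, there
are a finite set $I$ and integral linear forms $a_{\alpha,k}$ on $\R^8$
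such that
\[
F=\bigcap_{\alpha\in I}\Big\{x\in\R^8\ \Big|\
\max_{1\le k\le16}a_{\alpha,k}(x)\ge0\Big\}.
\]
The vector
$(a_{\alpha,1}(x),a_{\alpha,1}(x),\dots,a_{\alpha,16}(x),a_{\alpha,16}(x))$
lies in $H_{32}$ exactly when this maximum is nonnegative. Together these
vectors define an integral linear map $a$ with $a^{-1}(H_{32}^I)=F$. Set
\[
X=Z\times H_{32}^I\quad\text{and}\quad d(x,y)=\|y-a(x)\|_\infty.
\]
The zero set of $d$ in $X$ is the graph of $a$ over $F$.

The closed cone $Z\setminus W$ meets $F$ only at the origin. So there is
$c>0$ with $d(x,y)\ge c\|x\|$ for all $(x,y)\in X$ with $x\notin W$.
Choose $K$ such that $|\zeta|(x)\le Kc\|x\|/2$ on $W$, and define
\[
\psi(x,y)=
\begin{cases}
\max(|\zeta|(x),Kd(x,y))&\text{if }x\in W,\\
Kd(x,y)&\text{if }x\notin W.
\end{cases}
\]
Near a nonzero point with $x\notin W$ we have $\psi=Kd$. Hence, away from
the origin, $\psi$ is locally the restriction of a convex function on the
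ambient space. At the origin it is continuous and attains its minimum.
By Remark \ref{rem:support}, $\psi$ is convex on $X$.

The function $\psi-\ell$ is conical and convex. It is nonpositive where
$d$ vanishes, since $|\zeta|\le2\delta\ell\le\ell$ on $F$. Take a
simplicial fan with support $X$ on whose cones $d$ is linear. For a large
integer $C$ we have $\psi-\ell\le Cd$ on the rays of this fan, and so on
all of $X$ by subadditivity. Set
\[
\gamma=Cd\quad\text{and}\quad\varphi=\max(\gamma,1+\psi-\ell).
\]
Then $\gamma$ is the support function of a lattice polytope, $\varphi$ is
convex, and $\gamma\le\varphi\le\gamma+1$. For $x\in\mathbb{D}_0$ we have
$\varphi(x,a(x))=|\zeta_0(x)|$, which is not constant.

Now let $g$ be a convex locally piecewise affine function on $X$ with
$g-\gamma$ bounded above. The function $u(x)=g(x,a(x))$ is bounded above
on $S_\delta$. The linear map $x\mapsto(x,a(x))$ sends segments of
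$S_\delta$ to segments of $X$, so $u$ is convex along segments. By
\eqref{eq:balance}, it sends the points in \eqref{eq:tripod} to a
polyhedral convex combination, so that inequality holds too. By Lemma
\ref{lem:rigid}, $u$ is constant on $\mathbb{D}_0$. Hence $\varphi$ is not
a pointwise limit of such functions $g$.
\end{proof}

The function $\gamma$ above vanishes on some rays of $X$. We can make it
strictly positive by moving the obstruction to infinity. From now on,
piecewise affine functions have finitely many pieces, as in \cite{BMP}.

\begin{cor}\label{cor:counter}
On $X'=X\times\R$, set
\[
\gamma'(z,t)=\max(\|z\|_\infty,t+\gamma(z))+|t|,\qquad
\varphi'(z,t)=\max(\|z\|_\infty,t+\varphi(z))+|t|.
\]
Then $\gamma'$ is the support function of a lattice polytope containing
the origin in its interior, $\varphi'$ is convex, and
$\gamma'\le\varphi'\le\gamma'+1$. The function $\varphi'$ is neither a
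uniform limit nor a decreasing pointwise limit of convex piecewise affine
functions $g'$ with $g'-\gamma'$ bounded.
\end{cor}

\begin{proof}
Only the last statement needs a proof. For $g'$ as above, the function
$t\mapsto g'(z,t)-2t$ is convex, and bounded as $t\to+\infty$. Hence it is
nonincreasing, and
\[
g(z)=\inf_t\,(g'(z,t)-2t)=\lim_{t\to+\infty}(g'(z,t)-2t)
\]
is a convex piecewise affine function on $X$ with $g-\gamma$ bounded. The
same operation takes $\varphi'$ to $\varphi$. It commutes with uniform
limits and, being an infimum, with decreasing limits. The statement now
follows from Theorem \ref{thm:counter}.
\end{proof}

In the notation of \cite{BMP}, the function $\varphi'$ belongs to
$\mathrm{PC}(X',\gamma')$ but not to $\mathrm{PSH}(X',\gamma')$, and so it
is not regularizable. Thus the equality between polyhedrally convex and
regularizable functions, which is derived there from the regularity
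property, fails on the Bergman fan $X'$.

\begin{rem}
The function $\varphi'$ is nevertheless a pointwise limit of convex
piecewise affine functions at bounded distance from $\gamma'$. Indeed,
let $g_k\to\varphi'$ be given by Theorem \ref{thm:concave}, and take
$0<\eta<1$, $M>0$ and $R>(M+2)/\eta$. For large $k$, the function
$\max((1-\eta)g_k,\gamma'-M)$ on the compact set $\{\gamma'\le R\}$ equals
$\gamma'-M$ near the boundary. Extending it by $\gamma'-M$, and letting
$\eta\to0$ and $M\to\infty$, gives the claim. So the class of decreasing
limits need not be closed under pointwise convergence, and a compactness
statement for it such as the one in \cite{BMP} requires a hypothesis on
the growth that excludes $\gamma'$.
\end{rem}

\end{document}
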